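\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Circle maps and the Ingram problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how far a transitive piecewise monotone circle map is determined by the topology of its inverse limit. The maps have turning points, and they have either degree at least two in absolute value, or degree $\pm 1$ and non-trivial rotation. With no condition on the critical orbits, we show that maps with homeomorphic inverse limits have rationally related entropies, and equal entropies when they have the same degree $d$ with $|d|\geq 2$. Each inverse limit comes from at most countably many conjugacy classes. Under a generic condition, two inverse limits are homeomorphic if and only if some iterates of the maps are shift equivalent.
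\end{abstract}

\maketitle

\section{Introduction}

Inverse limits of one-dimensional maps are the standard models for strange attractors, and it is natural to ask how much of the map can be recovered from the inverse limit as a bare topological space. For tent maps this is Ingram's problem. It was solved by Barge, Bruin and \v{S}timac, \cite{BBS}, who showed that different slopes give non-homeomorphic spaces. Their proof follows a distinguished ray which lies outside the transitive part of the system. Where there is no such ray, the rigidity theorems in the literature restrict the critical orbits. These orbits are finite in the work of Barge, Jacklitch and Vago on graph maps, \cite{BJV}. For the cores of tent maps they are finite, non-recurrent or Fibonacci-like; see \cite{ABC}, \cite{BS} and the references there. A dense critical orbit is an obstacle because the space is then nowhere locally the product of a Cantor set and an arc, cf. \cite{BCH2}.

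The subject of this paper is Ingram's problem for transitive maps of the circle. Their inverse limits occur as attractors, for instance of homeomorphisms of the annulus, \cite{BCH1}. Covering maps give the solenoids, which remember only the prime divisors of the degree, \cite{Mc}. Once the map has turning points we know of no earlier answer that allows infinite critical orbits. We give one that allows all critical orbits.

The tool comes from operator algebras. To associate a $C^*$-algebra to a circle map $\phi$ which is neither open nor locally injective, Schmidt and Thomsen, \cite{ST}, replace the map by its \emph{local transfers}: the locally defined homeomorphisms $\eta$ such that $\phi^n\circ\eta=\phi^m$. A local transfer is rigid, since its germ is fixed by one value and an orientation, and the turning points are recorded by the transfers they admit. We use the transfers with $n=m$, of both orientations. They describe which arcs of the inverse limit run parallel to each other, and a homeomorphism has to respect this. We show that in the limit of small scales a homeomorphism becomes an affine map which carries the transfers of one map to approximate transfers of the other. The rigidity of transfers leaves only finitely many possibilities for such an affine map, and the results follow from this.

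To state them, let $X_\phi$ be the inverse limit of $\phi$ and $h(\phi)$ the topological entropy. The \emph{winding rate} $w(\phi)$ is $\log|\deg\phi|$ when $|\deg\phi|\geq2$ and the length of the rotation interval when $\deg\phi=1$; the remaining cases are covered in Section \ref{sec2}. Let $\phi$ and $\psi$ be transitive and piecewise monotone, not locally injective, and with positive winding rates. We prove the following.
\begin{enumerate}
\item[1)] If $X_\phi$ and $X_\psi$ are homeomorphic, then $h(\phi)/h(\psi)=w(\phi)/w(\psi)$, and this number is rational. In particular, among maps of a given degree $d$ with $|d|\geq2$, different entropies give non-homeomorphic inverse limits. (Theorem \ref{A} and Corollary \ref{ingram}.)
\item[2)] Given $\phi$, there are at most countably many conjugacy classes of maps $\psi$ such that $X_\psi$ is homeomorphic to $X_\phi$. (Theorem \ref{B}.)
\item[3)] If $\phi$ and $\psi$ are regular, then $X_\phi$ and $X_\psi$ are homeomorphic if and only if an iterate of $\phi$ is shift equivalent to an iterate of $\psi$. (Theorem \ref{C}.)
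\end{enumerate}
Regularity is defined in Section \ref{sec3}. When $|\deg \phi|\geq2$ it can fail for only countably many of the maps obtained by composing the piecewise linear model of $\phi$ with a rotation. (Proposition \ref{generic}.)

Several ideas are borrowed. Besides the local transfers we take from \cite{ST} the reduction to maps of constant slope. The use of symmetric arcs comes from \cite{BBS}, as does the observation that two nearby centres of symmetry force near-periodicity. Lemma \ref{flat} is related to a lemma on forbidden zigzags in \cite{ABC}. Straightening a homeomorphism by rescaling is the method behind the rigidity of tiling spaces, \cite{BSw}, \cite{Kw}, and magnifying a Lipschitz map at a point of differentiability is familiar from Mostow rigidity. What makes arbitrary critical orbits tractable here is that the winding of an arc around the circle reveals the depth at which it lies in the inverse sequence.

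This also marks the limit of the method. It says nothing about maps with zero winding rate, and in particular nothing about interval maps. We do not know whether regularity can be omitted from 3).

\section{Winding maps of the circle}\label{sec2}

Let $\T=\R/\Z$, let $\phi:\T\to\T$ be continuous and piecewise monotone of degree $d$, and let $F:\R\to\R$ be a lift. Intervals are compact and non-degenerate unless they are called open, and $|J|$ is the length of $J$. We write $\equiv$ for equality modulo $1$. The inverse limit is
$$
X_\phi=\left\{(x_0,x_1,\dots)\in\T^{\mathbb N}:\ \phi(x_{n+1})=x_n\right\},
$$
with the metric $\sum_n 2^{-n-1}\operatorname{dist}(x_n,y_n)$ and the projections $\pi_n(x)=x_n$. Applying $\phi$ in each coordinate gives a homeomorphism $\widehat\phi$ of $X_\phi$. Set
$$
w(\phi)=\begin{cases}\log|d| & \text{when } |d|\geq2,\\ \lim_n \frac1n\left|F^n([0,1])\right| & \text{when } |d|=1,\\ 0&\text{when } d=0.\end{cases}
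$$
The existence of the limit follows from (\ref{upper}) below, applied to $F$ or $F^2$. We call $\phi$ \emph{winding} when it is transitive and not locally injective, and $w(\phi)>0$.

A transitive map which is not totally transitive permutes finitely many proper arcs that cover $\T$, cf. Section 5.1 of \cite{ST}, and then $|F^n([0,1])|$ is bounded. A winding map is therefore totally transitive. By Lemma 4.6 in \cite{ST} it is \emph{exact}: every arc is mapped onto $\T$ by some iterate. By Theorem 4.1 in \cite{ST} it is conjugate to a map whose lift is piecewise linear with slopes $\pm s$ for some $s>1$, and then $h(\phi)=\log s$, \cite{MS}. \emph{From now on all winding maps are taken in this form.}

A point of $\R$ is \emph{pre-critical} when it is a turning point of some $F^n$. It is \emph{post-critical} when it is congruent modulo $1$ to $F^n(c)$ for some $n\geq1$ and some turning point $c$ of $F$. Both sets are countable, and the pre-critical points are dense by exactness.

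When $\phi$ is replaced by $\phi^k$, the space $X_\phi$ is unchanged up to homeomorphism, $h$ and $w$ are multiplied by $k$, the pre-critical points are the same, and no new post-critical points appear. In the lemmas of Sections \ref{sec2}--\ref{sec5} we may and do assume that $d\geq1$ and $s>2$.

Set $F_+(x)=\max_{y\leq x}F(y)$ and $F_-(x)=\min_{y\geq x}F(y)$. These are non-decreasing lifts of maps of degree $d$, and
\begin{equation}\label{upper}
F^n([a,b])\subseteq\left[F_-^n(a),F_+^n(b)\right],\quad\text{with equality when } b-a\geq1 .
\end{equation}
When $d=1$ the maps $F_\pm$ have rotation numbers $\rho_\pm$, and $|F_\pm^n(x)-x-n\rho_\pm|\leq1$. Thus $w(\phi)=\rho_+-\rho_-$, the length of the rotation interval. To treat all degrees at once, set $\lambda=\exp w(\phi)$ and
$$
\|J\|=1+|J|\ \text{ when } d\geq2,\qquad \|J\|=\exp|J|\ \text{ when } d=1 .
$$

\begin{lemma}\label{size}
\begin{enumerate}
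\item[a)] For every $\delta>0$ there is a $c>0$ such that $|F^n(J)|\geq c$ and $\|F^n(J)\|\geq c\lambda^n$ for all $n\geq0$ when $|J|\geq\delta$.
\item[b)] For every $\epsilon>0$ there are $\delta>0$ and $N$ such that $\|F^n(J)\|\leq\epsilon\lambda^n$ when $|J|\leq\delta$ and $n\geq N$.
\end{enumerate}
\end{lemma}
\begin{proof}
There is a $C$ such that $C^{-1}\lambda^n\leq\|F^n(J)\|\leq C\lambda^n$ whenever $|J|=1$. For $d=1$ this follows from (\ref{upper}). For $d\geq2$ it follows from $F^n(x+1)=F^n(x)+d^n$ and $|F^n(x)-d^nx|\leq d^n\sup_y|F(y)-dy|$.

By exactness and compactness there is an $N$ such that $|F^N(J)|\geq1$ whenever $|J|\geq\delta$. This gives a) for $n\geq N$, and a) is clear for the finitely many $n<N$. If $|J|\leq s^{-N}$, then $|F^N(J)|\leq1$ and hence $\|F^n(J)\|\leq C\lambda^{n-N}$ for $n\geq N$. This gives b).
\end{proof}

For a path $\gamma$ in $X_\phi$, let $\osc_n(\gamma)$ be the length of the range of a real lift of $\pi_n\circ\gamma$. A \emph{flat arc of level $n$} over an interval $J$ with $|J|<1$ is a continuous map $\alpha:J\to X_\phi$ such that $\pi_n(\alpha(x))\equiv x$. Such a map is injective, and $\pi_{n-i}(\alpha(x))\equiv F^i(x)$ for $i\leq n$.

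\begin{lemma}\label{flat} There is a $\delta_0\in\,]0,1/2[$ with the following properties.
\begin{enumerate}
\item[a)] If $K\subseteq F^n(J)$ and $|K|\leq\delta_0$, then $F^n$ maps a subinterval of $J$ affinely onto $K$.
\item[b)] If $|K|\leq\delta_0$, there are flat arcs of all levels over $K$.
\item[c)] If $0<\osc_n(\gamma)\leq\delta_0$, the image of $\gamma$ contains a flat arc of level $n$ over an interval of length $\osc_n(\gamma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Delta$ be the least distance between two turning points of $F$. Take $\delta_0$ smaller than the constant which Lemma \ref{size} a) associates to $\Delta$.

a) Choose $J'\subseteq J$ with $F^n(J')=K$. For $i\leq n$ the interval $F^i(J')$ is shorter than $\Delta$, so it contains at most one turning point. One of its at most two laps is therefore mapped onto $F^{i+1}(J')$. Pull $K$ back through these laps.

b) By a) there are intervals $K=K_n,K_{n+1},\dots$ such that $F$ maps $K_{i+1}$ affinely onto $K_i$. The inverse branches define the arc.

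c) Lift the paths $\pi_i\circ\gamma$ so that their ranges $Y_i$ satisfy $F(Y_{i+1})=Y_i$ modulo integer translations. Proceed as in b) with $K_n=Y_n$ and $K_i\subseteq Y_i$. Each coordinate of a point on the resulting arc is the corresponding coordinate of a point on $\gamma$. The arc lies in the image of $\gamma$ because this image is closed.
\end{proof}

Call $x$ \emph{$(\delta,n)$-good} when $F^n$ is affine on $[x-\delta s^{-n},x+\delta s^{-n}]$.

\begin{lemma}\label{good} There is a $C$ such that, for every interval $J$ and every $\delta>0$, the points of $J$ that are not $(\delta,n)$-good have measure at most $C\delta|J|+o(1)$ as $n\to\infty$.
\end{lemma}
\begin{proof}
Let $Z_n$ be the number of laps of $F^n|_J$. A lap whose image has length $\ell$ splits into at most $2+\ell/\Delta$ laps of $F^{n+1}$, and these lengths add up to $s^n|J|$. Hence $Z_{n+1}\leq2Z_n+s^n|J|/\Delta$, and so $Z_n\leq2^n+s^n|J|/(\Delta(s-2))$. The set in question has measure at most $2\delta s^{-n}(Z_n+1)$.
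\end{proof}

\section{Local transfers and asymptotic transfers}\label{sec3}

A \emph{local transfer} for $F$ is an isometry $\eta:U\to U'$ between open intervals such that
$$
F^i\circ\eta=F^i+l
$$
for some $i\geq0$ and $l\in\Z$. These are lifts of the degree zero local transfers of \cite{ST}, with both orientations allowed. The number $\tau=l/d^i\in\Z[1/d]$ is the \emph{shift} of $\eta$, and $F^n\circ\eta=F^n+\tau d^n$ for all $n\geq i$. Integer translations are local transfers. The reflection in a pre-critical point is a local transfer with shift $0$ near that point.

We call $y\in\R$ a \emph{centre} when the reflection $x\mapsto2y-x$ is a local transfer with shift $0$ on some open interval, which need not contain $y$. By exactness this interval contains an $x$ such that $F^n(x)=F^n(2y-x)$ is a turning point of $F$ for some $n$. Every centre is therefore the midpoint of two pre-critical points, and there are only countably many centres. We say that $\phi$ is \emph{regular} when no post-critical point is a centre. These definitions make sense for every winding map. The centres of $\phi^k$ are those of $\phi$, so the iterates of a regular map are regular.

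A homeomorphism of inverse limits preserves transfers only approximately, and we now make this notion precise. Fix a sequence $n_k\to\infty$. For sets $A_k,B_k\subseteq\R$, write $A_k\subset_oB_k$ when $\sup_{x\in A_k}\operatorname{dist}(x,B_k)\to0$. A homeomorphism $\xi:U\to U'$ between open intervals is an \emph{asymptotic transfer with shift $\tau\in\Z[1/d]$} when
\begin{equation}\label{asym}
F^{n_k}(V)+\tau d^{n_k}\subset_oF^{n_k}(W)
\end{equation}
for all intervals $V\subseteq U$ and $W$ with $\xi(V)\subseteq\Int W$, and the same holds for $\xi^{-1}$ and $-\tau$. Local transfers are asymptotic transfers. The definition has the following consequences.
\begin{enumerate}
\item[i)] Restrictions and compositions of asymptotic transfers are asymptotic transfers, and shifts add under composition.
\item[ii)] If asymptotic transfers with shift $\tau$ converge locally uniformly, together with their inverses, then the limit is an asymptotic transfer with shift $\tau$.
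\item[iii)] If $F^j$ is affine on $U$ and on $U'$, then $F^j\circ\xi\circ(F^j|_U)^{-1}$ is an asymptotic transfer with shift $d^j\tau$.
\end{enumerate}
For i) and ii), use that the condition $\xi(V)\subseteq\Int W$ is open. For iii), apply the Lipschitz map $F^j$ to (\ref{asym}), and note that $\tau d^{n_k}$ is an integer for large $k$.

\begin{lemma}\label{discrete} For every $\varrho>0$ there is an $a>0$ with the following property. If the reflections in $y$ and $y'$ are asymptotic transfers with shift $0$ on the $\varrho$-neighbourhoods of $y$ and $y'$, respectively, then $y=y'$ or $|y-y'|\geq a$.
\end{lemma}
\begin{proof}
Assume that $0<|y-y'|<a<\varrho/10$. By i) the translations by $\pm2(y-y')$ are asymptotic transfers with shift $0$ on a neighbourhood of $J=[y-\varrho/2,y+\varrho/2]$. Finitely many of them move any given point of $J$ into the interior of $W=[y-2a,y+2a]$ without leaving $J$. By compactness $F^{n_k}(J)\subset_oF^{n_k}(W)$, and hence $\|F^{n_k}(J)\|\leq2\|F^{n_k}(W)\|$ for large $k$. This contradicts Lemma \ref{size} when $a$ is small compared to $\varrho$.
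\end{proof}

The next lemma compares two paths at the first time they pass a suitable height.

\begin{lemma}\label{sync} Let $\xi:U\to U'$ be an isometry and an asymptotic transfer with shift $\tau$. Then $\xi$ is a local transfer with shift $\tau$ on some open subinterval of $U$.
\end{lemma}
\begin{proof}
Fix an interval $U_0\subseteq U$, and choose $j$ such that $\tau d^j\in\Z$ and $|F^j(U_0)|>6$. Define
$$
\gamma=F^j+\tau d^j,\qquad\gamma'=F^j\circ\xi
$$
on $U$. Both are piecewise linear with slopes $\pm s^j$, and we must show that they agree on an interval. For intervals $V\subseteq\Int W$ with $W\subseteq U$ we have
\begin{equation}\label{gg}
F^{n_k-j}(\gamma(V))\subset_oF^{n_k-j}(\gamma'(W)),
\end{equation}
and the same with $\gamma$ and $\gamma'$ interchanged.

One of $\max(\gamma,\gamma')$ and $\min(\gamma,\gamma')$ varies by more than $3$ on $U_0$, since otherwise $|\gamma(U_0)|\leq6$. We treat the maximum; the minimum is treated in the same way with $F_-$ in place of $F_+$. There are then $x_0,x_1\in U_0$ such that $\max(\gamma,\gamma')$ has a value $M$ at $x_0$ and exceeds $M+3$ at $x_1$. By symmetry we may assume that $x_0<x_1$.

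The functions $\Psi_k=F_+^{n_k-j}$ are non-decreasing, and $\Psi_k(M+2)-\Psi_k(M+1)\geq1$. By compactness there is a $z\in[M+1,M+2]$ such that $\Psi_k(z+\epsilon)-\Psi_k(z-\epsilon)$ does not tend to $0$ for any $\epsilon>0$. Hence one of the following holds.
\begin{enumerate}
\item[(R)] $\limsup_k\left(\Psi_k(z+\epsilon)-\Psi_k(z)\right)>0$ for all $\epsilon>0$.
\item[(L)] $\limsup_k\left(\Psi_k(z)-\Psi_k(z-\epsilon)\right)>0$ for all $\epsilon>0$.
\end{enumerate}

Assume (R). Let $x_0<x<x'$ be points of $U$ with $\gamma(x)>z$. Set $V=[x_0,x]$ and $W=[x_0',x']$, where $x_0'<x_0$ is so close to $x_0$ that $\gamma'<z$ on $[x_0',x_0]$. Since $|\gamma(V)|\geq1$, it follows from (\ref{upper}) that the left side of (\ref{gg}) has maximum at least $\Psi_k(\gamma(x))$. If $\gamma'\leq z$ on $W$, the right side has maximum at most $\Psi_k(z)$, which contradicts (R). Thus $\gamma'$ exceeds $z$ somewhere in $[x_0,x']$. The same holds with $\gamma$ and $\gamma'$ interchanged, and one of them exceeds $z$ at $x_1$. Consequently
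$$
\inf\{x\geq x_0:\gamma(x)>z\}=\inf\{x\geq x_0:\gamma'(x)>z\}.
$$
At this point both functions have the value $z$, and both have right derivative $s^j$. They therefore agree on an interval.

Under (L) the same argument shows that $\gamma$ and $\gamma'$ first reach the value $z$ at the same point to the right of $x_0$. There both have left derivative $s^j$, and again they agree on an interval.
\end{proof}

\begin{lemma}\label{whole} Assume that $\phi$ is regular. In the setting of Lemma \ref{sync}, $\xi$ is a local transfer with shift $\tau$ on all of $U$.
\end{lemma}
\begin{proof}
Keep the notation of the previous proof, and consider a maximal non-degenerate interval in $U$ on which $\gamma=\gamma'$. Suppose that it has an endpoint $b\in U$, say on the right, and set $y=\gamma(b)$. The slopes of $\gamma$ and $\gamma'$ are equal just to the left of $b$ and opposite just to the right. So one of the two functions turns at $b$, and $y$ is post-critical.

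For small $\epsilon$ the map $\gamma'\circ(\gamma|_{]b,b+\epsilon[})^{-1}$ is the reflection in $y$, restricted to an open interval. By i) and iii) it is an asymptotic transfer with shift $0$. Lemma \ref{sync} now shows that $y$ is a centre, contrary to regularity. Hence $\gamma=\gamma'$ on $U$.
\end{proof}

\section{Homeomorphism implies commensurable entropies}\label{sec4}

Let $\psi$ be a second winding map, with lift $G$, degree $d'\geq1$ and slope $t>2$, and set $\mu=\exp w(\psi)$. Assume that there is a homeomorphism $H:X_\phi\to X_\psi$.

\subsection{A limit of rescaled homeomorphisms}

The group of homotopy classes of maps $X_\phi\to\T$ is the first \v{C}ech cohomology group. By continuity of \v{C}ech cohomology it is $\Z[1/d]$, with $\pi_0$ representing $1$. The isomorphism $\Z[1/d']\to\Z[1/d]$ induced by $H$ is multiplication by a rational number $\kappa$. Hence $d$ and $d'$ have the same prime divisors, and $\kappa$ is a unit in $\Z[1/d]$. In particular, $d=1$ if and only if $d'=1$, and then $\kappa=\pm1$.

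If $\kappa=a/b$ with $a,b\in\Z$, then $b(\pi_0\circ H)-a\pi_0$ is null-homotopic and lifts to a real function. Dividing this function by $b$ we obtain a continuous $\beta:X_\phi\to\R$ such that
\begin{equation}\label{beta}
v-\kappa u-\beta\circ\gamma\ \text{ is constant}
\end{equation}
whenever $\gamma$ is a path in $X_\phi$, and $u$ and $v$ are real lifts of $\pi_0\circ\gamma$ and $\pi_0\circ H\circ\gamma$.

Let $m(n)$ be the least integer $m$ with $\mu^m\geq\lambda^n$.

\begin{lemma}\label{osc} For every $\delta>0$ there are $\delta'>0$ and $N$ such that
$$
\osc_n(\gamma)\geq\delta\ \Rightarrow\ \osc_{m(n)}(H\circ\gamma)\geq\delta',\qquad
\osc_{m(n)}(H\circ\gamma)\geq\delta\ \Rightarrow\ \osc_n(\gamma)\geq\delta'
$$
for all $n\geq N$ and all paths $\gamma$ in $X_\phi$.
\end{lemma}
\begin{proof}
Since $\beta$ is bounded, (\ref{beta}) shows that the ranges of $u$ and $v$ have sizes $\|\cdot\|$ whose ratio is bounded above and below, independently of $\gamma$. Up to translation, the range of $u$ is the image under $F^n$ of an interval of length $\osc_n(\gamma)$. Likewise the range of $v$ is the image under $G^{m(n)}$ of an interval of length $\osc_{m(n)}(H\circ\gamma)$. Since $\lambda^n\leq\mu^{m(n)}<\mu\lambda^n$, both implications follow by applying Lemma \ref{size} a) to one map and Lemma \ref{size} b) to the other.
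\end{proof}

Fix a short interval $J$, and use Lemma \ref{flat} b) to choose a flat arc $\alpha_n$ of level $n$ over $J$ for each $n$. If $J$ is short enough, Lemma \ref{osc} shows that for large $n$ the number $\osc_{m(n)}(H\circ\alpha_n)$ is bounded away from $0$ and is at most the constant $\delta_0$ of $\psi$. By Lemma \ref{flat} c) the arc $H(\alpha_n(J))$ contains a flat arc $\alpha_n'$ of level $m(n)$ over an interval $J_n'$ of that length. We may assume that $J_n'$ meets $[0,1]$. We obtain an interval $J_n\subseteq J$ and a homeomorphism $\theta_n:J_n\to J_n'$ such that
$$
H\circ\alpha_n=\alpha_n'\circ\theta_n\quad\text{on } J_n .
$$
By (\ref{beta}),
\begin{equation}\label{theta}
G^{m(n)}\circ\theta_n-\kappa F^n-\beta\circ\alpha_n\ \text{ is constant on } J_n .
\end{equation}

Apply Lemma \ref{osc} to the restrictions of $\alpha_n$. It follows that $|J_n|$ is bounded away from $0$, and that the maps $\theta_n$ and $\theta_n^{-1}$ are uniformly equicontinuous. There is therefore a sequence $n_k\to\infty$ and a homeomorphism $\theta$ between open intervals such that $\theta_{n_k}\to\theta$ and $\theta_{n_k}^{-1}\to\theta^{-1}$ locally uniformly. Set $m_k=m(n_k)$. From now on asymptotic transfers are taken along $(n_k)$ for $F$ and along $(m_k)$ for $G$.

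\begin{lemma}\label{lip} The homeomorphism $\theta$ is bi-Lipschitz, and $\dfrac{\log s}{\log t}=\dfrac{w(\phi)}{w(\psi)}$.
\end{lemma}
\begin{proof}
Let $U$ be an interval in the domain of $\theta$, and let $V\subseteq\Int\theta(U)$ be an interval. For large $k$ we have $V\subseteq\theta_{n_k}(U)$. By Lemma \ref{good} there are $\delta_1\in\,]0,1/4[$ and $c_1>0$, independent of $V$, such that for large $k$ the interval $V$ contains at least $c_1t^{m_k}|V|$ non-overlapping intervals which $G^{m_k}$ maps affinely onto intervals of length $2\delta_1$.

Under $\alpha_{n_k}'$ these intervals become arcs of diameter at least $\delta_1$ in $X_\psi$. By uniform continuity of $H$ the corresponding arcs in $X_\phi$ have diameter at least some $\delta_2>0$. Each of them has $\osc_i\geq\delta_2$ for some $i$, and hence $\osc_0\geq\delta_3$ by Lemma \ref{size} a), where $\delta_3>0$ depends only on $\delta_2$. They are the images under $\alpha_{n_k}$ of non-overlapping subintervals of $U$, each of which must have length at least $\delta_3s^{-n_k}$. Thus
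$$
c_1\delta_3\,t^{m_k}|V|\leq s^{n_k}|U|
$$
for large $k$. The same argument applies to $H^{-1}$ and $\theta^{-1}$. Together the two estimates show that $s^{n_k}/t^{m_k}$ is bounded above and away from $0$, and then that $\theta$ is bi-Lipschitz. Since $\lambda^{n_k}/\mu^{m_k}$ is also bounded above and away from $0$, both $\log s/\log t$ and $w(\phi)/w(\psi)$ equal $\lim_km_k/n_k$.
\end{proof}

We say that the pair $\phi,\psi$ is \emph{balanced} when $s=t$. By Lemma \ref{lip} this implies that $\lambda=\mu$, so that $d=d'$ and $m_k=n_k$.

A homeomorphism $v:I\to I'$ between open intervals is called a \emph{matching} when it has the following two properties.
\begin{enumerate}
\item[M1)] If $\eta$ is a local transfer for $F$ with shift $\tau$, and with domain and range in $I$, then $v\circ\eta\circ v^{-1}$ is an asymptotic transfer for $G$ with shift $\kappa\tau$.
\item[M2)] If $\eta$ is a local transfer for $G$ with shift $\tau$, and with domain and range in $I'$, then $v^{-1}\circ\eta\circ v$ is an asymptotic transfer for $F$ with shift $\kappa^{-1}\tau$.
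\end{enumerate}
These properties are required for all $\tau$ when the pair is balanced, and \emph{only for $\tau=0$} when it is not.

\begin{lemma}\label{match} The homeomorphism $\theta$ is a matching.
\end{lemma}
\begin{proof}
Let $\eta$ be as in M1), with $F^i\circ\eta=F^i+l$. The points $\alpha_n(x)$ and $\alpha_n(\eta(x))$ have the same coordinates up to level $n-i$, so their distance tends to $0$ uniformly in $x$. Since $\beta$ is uniformly continuous, (\ref{theta}) shows that
$$
G^{m_k}\circ\theta_{n_k}\circ\eta-G^{m_k}\circ\theta_{n_k}-\kappa\tau d^{n_k}\to0
$$
locally uniformly. If $\theta\eta\theta^{-1}(V)\subseteq\Int W$, then $\theta_{n_k}\eta\theta_{n_k}^{-1}(V)\subseteq W$ for large $k$. Hence $G^{m_k}(V)+\kappa\tau d^{n_k}\subset_oG^{m_k}(W)$. Either $\tau=0$ or $d^{n_k}=(d')^{m_k}$, so this is the required relation. The same applies to $\eta^{-1}$. This proves M1), and M2) follows in the same way from $H^{-1}$.
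\end{proof}

\subsection{Affine matchings}

Matchings remain matchings under restriction and under composition with integer translations on either side. By ii) in Section \ref{sec3}, the class is also closed under locally uniform convergence of the maps and their inverses. We need one more operation.

Let $v$ be a bi-Lipschitz matching and $I_0$ an interval in its domain. For each $i$, let $j(i)$ be the least integer $j$ with $t^j\geq s^i$. Let $E_i$ be the set of $x\in I_0$ such that $x$ is $(\delta,i)$-good for $F$ and $v(x)$ is $(\delta,j(i))$-good for $G$. By Lemma \ref{good} we can fix $\delta>0$ such that $E_i$ has measure at least $|I_0|/2$ for all large $i$. In particular,
\begin{equation}\label{limsup}
\text{the set of points lying in infinitely many } E_i \text{ has positive measure.}
\end{equation}
For large $i$ and $x\in E_i$ we define the \emph{magnification}
$$
v_{i,x}=G^{j(i)}\circ v\circ F^{-i},
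$$
where $F^{-i}$ is the affine inverse branch which takes $F^i(x)$ to $x$. It is defined on the open $\delta'$-neighbourhood of $F^i(x)$. Here $\delta'>0$ is independent of $i$ and $x$, and so small that $G^{j(i)}$ is affine on the relevant interval.

The magnification is a matching. Indeed, $F^{-i}$ conjugates a local transfer with shift $\tau$ to one with shift $d^{-i}\tau$, and we can then use M1) and iii). The shifts come out correctly because $j(i)=i$ in the balanced case. Property M2) is checked in the same way. We call a magnification \emph{normalized} when it has been composed with integer translations so that the midpoint of its domain and the image of this midpoint lie in $[0,1]$.

\begin{lemma}\label{affine} There is an affine matching.
\end{lemma}
\begin{proof}
Take $v=\theta$. By (\ref{limsup}) there is a point $x$ which lies in infinitely many $E_i$ and at which $\theta$ is differentiable. The derivative is non-zero because $\theta$ is bi-Lipschitz. A subsequence of the normalized magnifications $\theta_{i,x}$ converges to an affine map whose slope is $\pm\theta'(x)$ times a number in $[1,t]$. The limit is a matching.
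\end{proof}

\begin{lemma}\label{finite} Let $v$ be an affine matching. Every sequence of normalized magnifications of $v$ has a subsequence whose members are restrictions of a single affine map.
\end{lemma}
\begin{proof}
The magnifications are affine, with slopes bounded above and away from $0$ in absolute value. Pass to a subsequence $v_l$ which converges and whose domains contain a common open interval. Choose two pre-critical points $x_1\neq x_2$ for $F$ in this interval. By M1) there is a $\varrho>0$, independent of $l$, such that the reflection in $v_l(x_1)$ is an asymptotic transfer with shift $0$ on the $\varrho$-neighbourhood of $v_l(x_1)$. By Lemma \ref{discrete} the convergent sequence $v_l(x_1)$ is eventually constant. The same is true of $v_l(x_2)$, and an affine map is determined by two values.
\end{proof}

\begin{thm}\label{A} Let $\phi$ and $\psi$ be winding maps such that $X_\phi$ is homeomorphic to $X_\psi$. Then
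$$
\frac{h(\phi)}{h(\psi)}=\frac{w(\phi)}{w(\psi)}\in\mathbb Q .
$$
\end{thm}
\begin{proof}
The statement is unaffected by passing to iterates, so the preceding lemmas apply. The equality is Lemma \ref{lip}. Let $v$ be an affine matching, and choose one magnification of $v$ for each large $i$. Its slope has absolute value $|v'|\,t^{j(i)}/s^i$. By Lemma \ref{finite} two of these numbers are equal, and so $\log s/\log t$ is rational.
\end{proof}

\begin{cor}\label{ingram} Let $\phi$ and $\psi$ be transitive piecewise monotone circle maps which are not locally injective and have the same degree $d$, where $|d|\geq2$. If $h(\phi)\neq h(\psi)$, then $X_\phi$ and $X_\psi$ are not homeomorphic.
\end{cor}

The turning points are needed in Theorem \ref{A}. The coverings of degrees $6$ and $12$ define the same solenoid, although $\log6/\log12$ is irrational.

\section{Classification}\label{sec5}

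We continue to assume that $X_\phi$ and $X_\psi$ are homeomorphic. By Theorem \ref{A} we can pass to iterates and arrange that the pair is balanced. We then apply the constructions of Section \ref{sec4} to the balanced pair, so that matchings respect all shifts.

\begin{lemma}\label{selfsim} There are intervals $I_1\subseteq I$, an affine matching $u$ defined on a neighbourhood of $I$, and integers $k\geq1$, $a$, $a'$ such that $F^k$ maps $I_1$ affinely onto $I+a$ and
$$
G^k(u(z))=u\left(F^k(z)-a\right)+a',\qquad z\in I_1 .
$$
\end{lemma}
\begin{proof}
Let $v$ be an affine matching, and let $x$ be a point in infinitely many of its sets $E_i$. By Lemma \ref{finite} there are $i<i'$ such that the normalizations of $v_{i,x}$ and $v_{i',x}$ are restrictions of the same affine map $u$, and such that the midpoints $z_i$ and $z_{i'}$ of their domains are less than $\delta'/4$ apart. Set $k=i'-i$. Let $I$ be the closed $\delta'/2$-neighbourhood of $z_{i'}$, and let $I_1$ be the closed $s^{-k}\delta'/2$-neighbourhood of $z_i$. Then $I_1\subseteq I$ since $s>2$. The assertions follow from the identity $v_{i',x}\circ F^k=G^k\circ v_{i,x}$.
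\end{proof}

The conclusion is symmetric: $u^{-1}$ has the same properties with respect to $u(I_1)\subseteq u(I)$ when $F$ and $G$ are interchanged.

We next spread $u$ around the circle. Fix $N$ so large that $F^N(I_1)$ and $G^N(u(I_1))$ both have length at least $2$. A \emph{branch} is an affine map $\sigma$ from an interval into $I$ such that $F^N(\sigma(x))=x+a_\sigma$ for some integer $a_\sigma$. When $j$ is so large that $\kappa d^{j-N}\in\Z$, set
$$
p_\sigma=G^j\circ u\circ\sigma-\kappa a_\sigma d^{j-N}.
$$
Increasing $j$ by one replaces $p_\sigma$ by $G\circ p_\sigma$.

\begin{lemma}\label{glue} For all large $j$ there is a continuous map $p:\R\to\R$ such that $p(x+1)=p(x)+\kappa d^{j-N}$ and such that each point has a neighbourhood on which $p=p_\sigma$ for some branch $\sigma$. If $\psi$ is regular, $p$ can be chosen such that
\begin{equation}\label{factor}
p\circ F^N=G^j\circ u\quad\text{on } I .
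\end{equation}
\end{lemma}
\begin{proof}
Let $\sigma$ and $\sigma'$ be branches whose domains overlap in an interval. On the interior of the overlap, $\sigma'\circ\sigma^{-1}$ is a local transfer with shift $(a_{\sigma'}-a_\sigma)d^{-N}$. Its conjugate by $u$ is an isometry, and by M1) it is an asymptotic transfer with $\kappa$ times this shift. By Lemma \ref{sync} we have $p_\sigma=p_{\sigma'}$ on a subinterval of the overlap for all large $j$. When $\psi$ is regular, Lemma \ref{whole} gives equality on the whole overlap.

Choose $L$ with $2/L\leq\delta_0$, and set $K_l=\left[\frac{4l-1}{4L},\frac{4l+5}{4L}\right]$ for $l\in\Z$. Since $|F^N(I)|\geq2$, Lemma \ref{flat} a) provides a branch $\sigma_l$ on $K_l$ for $0\leq l<L$. Extend the family by $\sigma_{l+L}(x)=\sigma_l(x-1)$. Then
$$
p_{\sigma_{l+L}}(x+1)=p_{\sigma_l}(x)+\kappa d^{j-N}.
$$
For large $j$ we can choose points $x_l\in\Int(K_{l-1}\cap K_l)$, with $x_{l+L}=x_l+1$, such that $p_{\sigma_{l-1}}=p_{\sigma_l}$ near $x_l$. Define $p=p_{\sigma_l}$ on $[x_l,x_{l+1}]$. This proves the first statement.

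Assume that $\psi$ is regular. The inverse of $F^N$ on a lap of $F^N|_I$ is a branch $\sigma$ with $a_\sigma=0$. There are finitely many such branches, and the domain of each meets finitely many $K_l$. For large $j$ we therefore have $p=p_\sigma$ on the whole domain of each of them, and this is (\ref{factor}).
\end{proof}

By symmetry, $u^{-1}$ gives rise to a map $q:\R\to\R$ with the corresponding properties.

\begin{thm}\label{B} Let $\phi$ be a winding map. Up to conjugation by rotations, there are at most countably many winding maps $\psi$ of constant slope such that $X_\psi$ is homeomorphic to $X_\phi$.
\end{thm}
\begin{proof}
Let $Q\subseteq\R$ be the union of the centres and the post-critical points of $\phi$. This is a countable set, and it contains the corresponding set for every iterate of $\phi$. Given $\psi$, pass to a balanced pair of iterates with lifts $F$ and $G$, and construct $q$. Locally $q$ is of the form $F^j\circ u^{-1}\circ\sigma$ plus an integer, where $\sigma$ is a branch for $G^N$. Hence $q$ is piecewise linear with slope of constant absolute value, its values at turning points lie in $Q$, and $q(x+1)-q(x)$ is a non-zero integer.

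Up to a translation of the variable, such a map is determined by this integer and by the finite list of its turning values over a period. After conjugating $\psi$ by a rotation we may therefore assume that $q$ belongs to a countable set of maps which depends only on $\phi$.

We claim that the set $P$ of pre-critical points for $\psi$ is contained in the countable set $q^{-1}(Q)$. Let $y\in P$. If $q$ turns at $y$, then $q(y)\in Q$. Otherwise $q$ is affine near $y$. The reflection in $y$ is a local transfer with shift $0$ near $y$, and so is its conjugate by $\sigma$. By M2), i) and iii), the reflection in $q(y)$ is an asymptotic transfer for $F$ with shift $0$ near $q(y)$. By Lemma \ref{sync}, $q(y)$ is a centre. This proves the claim.

Let $G_0$ be a lift of the original map $\psi$. Its turning points lie in $P$. Each lap of $G_0$ has two points of $P$ in its interior, and $G_0$ maps them into $P$. Thus $G_0$ is determined by finitely many points of $q^{-1}(Q)$ and its degree, which leaves countably many possibilities.
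\end{proof}

Two circle maps $f$ and $g$ are \emph{shift equivalent}, in the sense of Williams, \cite{Wi}, when there are continuous maps $p,q:\T\to\T$ and an integer $\ell\geq0$ such that
$$
p\circ f=g\circ p,\qquad q\circ g=f\circ q,\qquad q\circ p=f^\ell,\qquad p\circ q=g^\ell .
$$

\begin{thm}\label{C} Let $\phi$ and $\psi$ be regular winding maps. The following conditions are equivalent.
\begin{enumerate}
\item[a)] $X_\phi$ is homeomorphic to $X_\psi$.
\item[b)] There are $m,n\geq1$ such that $\phi^m$ and $\psi^n$ are shift equivalent through piecewise linear maps.
\item[c)] There are $m,n\geq1$ such that $\widehat\phi^{\,m}$ and $\widehat\psi^{\,n}$ are topologically conjugate.
\end{enumerate}
\end{thm}
\begin{proof}
a) $\Rightarrow$ b): Pass to a balanced pair of iterates, which are again regular. Construct $p$ and $q$ with the same $j$, chosen such that $j-N$ is a positive multiple of the number $k$ in Lemma \ref{selfsim}. Both descend to maps of the circle, and
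$$
p\circ F^N=G^j\circ u\ \text{ on } I,\qquad q\circ G^N\circ u=F^j\ \text{ on } I .
$$
For $z\in I_1$ we have $F^k(z)-a\in I$, and hence
$$
pF^kF^N(z)\equiv pF^N\left(F^k(z)-a\right)=G^ju\left(F^k(z)-a\right)\equiv G^{j+k}u(z)=G^kpF^N(z).
$$
Since $F^N(I_1)$ covers the circle, $p\circ\phi^k=\psi^k\circ p$. By symmetry $q\circ\psi^k=\phi^k\circ q$. Since $k$ divides $j-N$, we find on $I$ that
$$
qpF^N=qG^ju\equiv F^{j-N}qG^Nu=F^{2j-N}.
$$
Thus $q\circ p=\phi^{2(j-N)}$, and by symmetry $p\circ q=\psi^{2(j-N)}$. This is a shift equivalence between $\phi^k$ and $\psi^k$.

b) $\Rightarrow$ c): Applied in each coordinate, $p$ and $q$ give maps between $X_{\phi^m}$ and $X_{\psi^n}$ which intertwine the induced homeomorphisms. Their compositions are powers of these homeomorphisms, so $p$ induces a conjugacy.

c) $\Rightarrow$ a) is trivial.
\end{proof}

\section{Regular maps}

It remains to show that Theorem \ref{C} applies to most maps. A map of constant slope $s$ which is not locally injective has $s>|d|$. The hypothesis of the following proposition is therefore automatic when $|d|\geq2$.

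\begin{prop}\label{generic} Let $F$ be the lift of a piecewise linear circle map with slopes $\pm s$, where $s>2$ or $s$ is transcendental. There are at most countably many $b\in\R$ such that $F+b$ is the lift of a winding map which is not regular.
\end{prop}
\begin{proof}
If the map is not regular, then $2y=z+z'$ for a post-critical point $y$ and pre-critical points $z,z'$ for $F+b$. The turning points do not depend on $b$. Fix the turning points involved, the integer translation, and the laps visited by the three finite orbits. There are countably many such choices, and for each of them $y$, $z$ and $z'$ are affine functions of $b$.

The coefficient of $b$ in $y$ arises from $1$ by finitely many applications of the maps $x\mapsto1\pm sx$. The coefficients in $z$ and $z'$ arise from $0$ by finitely many applications of $x\mapsto\pm(x-1)/s$. When $s>2$, the first has absolute value at least $1$, while the others have absolute value at most $1/(s-1)<1$. In general the first is a polynomial in $s$ with constant term $1$, while the others are polynomials in $1/s$ without constant term. Under either hypothesis the coefficient of $b$ in $2y-z-z'$ is non-zero. Each choice therefore accounts for at most one $b$.
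\end{proof}

\begin{example}
The closest analogue of the tent family on the circle consists of the maps with two turning points. Fix $d\geq1$. For $s>\max\{d,5\}$ and $b\in[0,1[$, let $\phi_{s,b}$ be the map of degree $d$ whose lift $F$ has $F(0)=b$, slope $s$ on $\left[0,\frac12+\frac{d}{2s}\right]$ and slope $-s$ on $\left[\frac12+\frac{d}{2s},1\right]$.

The image of an increasing lap has length $(s+d)/2>1$. An interval which contains no increasing lap consists of at most three monotone pieces, so its length is multiplied by at least $s/3>1$. Hence $\phi_{s,b}$ is exact. When $d=1$, the function $F(x)-x$ increases by $(s-1/s)/2>2$ along an increasing lap and so takes two different integer values. The rotation interval then has length at least $1$. All the maps $\phi_{s,b}$ are therefore winding.

Assume that $\phi_{s,b}$ and $\phi_{s',b'}$ have homeomorphic inverse limits. By Theorem \ref{A} we have $s=s'$ when $d\geq2$, whatever the behaviour of the two critical orbits. When $d=1$ we find that $s'$ is a rational power of $s$, the exponent being the ratio between the lengths of the rotation intervals. By Theorem \ref{B}, every homeomorphism type occurs for at most countably many pairs $(s,b)$. Finally, for each $s$ all but countably many $b$ give a regular map by Proposition \ref{generic}, and for these maps Theorem \ref{C} is a complete classification of the inverse limits.
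\end{example}

\end{document}
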